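\documentclass[prl,reprint,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Rate-independent speed limits and a sharp nonequilibrium uncertainty
relation from information geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the statistical speed of a Markov jump process and the geometric
uncertainty of its path. With $N$ states, the speed a time $t$ after
preparation is at most $(N-1)/t$, plus a term set by how quickly the
logarithms of the rates are driven. The sizes of the rates, the initial
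condition, and the dissipation do not enter. For relaxation with detailed
balance, only the loop-erased trajectory counts, and the limit drops to
$\sqrt{N-1}/t$. A linear chain attains this value asymptotically, while a
single cycle reaches order $N/t$. We also derive an uncertainty relation
between statistical length, geometric uncertainty, and entropy production that
holds under arbitrary driving. Both of its constants are optimal, and a
one-bit erasure protocol nearly saturates it.
\end{abstract}

\maketitle

Systems away from equilibrium cannot change with arbitrary speed and
regularity. In steady states, thermodynamic uncertainty relations tie the
precision of currents to dissipation~\cite{Barato15,Gingrich16}. For transient
processes, Nicholson, del Campo, and Green proposed a counterpart based on
information geometry~\cite{Nicholson18}. The square root of the Fisher
information $I_F$ is the speed of an evolving distribution, and they called its
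variance $\sigma^2$ over a time window of length $\tau$ the geometric
uncertainty. Their main result,
\begin{equation}
  \cI/\sigma^{2}\geq 1/2,\qquad \Delta\dot S\leq \cC-\sigma^2\tau/2,
  \label{eq:old}
\end{equation}
relates it to the time average $\cI$ of $I_F$ and to the change in the entropy
rate ($\cC$ is defined below). Bettmann and Goold tightened the uncertainty
relation and extended these results to quantum dynamics~\cite{Bettmann24}.
Inequalities of this type hold for every smooth curve of distributions, so they
do not say which curves a given class of dynamics can produce.

That question matters because $\sqrt{I_F}$ limits the rate of change of every
observable~\cite{ItoDechant20,Nicholson20} and is measurable~\cite{Amaro26}.
Ito and Dechant showed that $I_F$ decreases in the absence of driving and, for
diffusions, that it does so at a rate of at least $2I_F^2/\dot S^i$, where
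$\dot S^i$ is the entropy production rate~\cite{ItoDechant20}. For constant
rates, Hasegawa~\cite{Hasegawa23} and Nishiyama and
Hasegawa~\cite{Nishiyama26} obtained
\begin{equation}
  t^2I_F(t)\leq\min\{\cA,\Sigma/2\},
  \label{eq:NH}
\end{equation}
with $\cA$ the mean number of jumps and $\Sigma$ the entropy produced up to
time $t$. Clock uncertainty relations refine the role of
$\cA$~\cite{Prech25,Macieszczak24,Zheng26}. The quantities that set all of
these limits can be arbitrarily large in a network of fixed size. Limits that
are independent of the rates are known for other quantities: the precision of
first-passage times~\cite{Aldous87,Woods22}, the growth (but not the decay) of
their densities~\cite{Yao02}, and static responses~\cite{Owen20}.

In this Letter, we show that the Fisher information has a rate-independent
limit, with or without driving. It turns Eq.~(\ref{eq:old}) into an absolute
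ceiling on the geometric uncertainty. We then find the corresponding floor:
unless it is driven, a system that covers a given statistical length with
finite dissipation must have a minimum uncertainty. Proofs are in the
Supplemental Information (SI).

\textit{Notation and setting.--} Consider $N\geq2$ states and put $n=N-1$. The
system is prepared at $t=0$ in any distribution and evolves by
\begin{equation}
  \dot p_x=\sum_y W_{xy}(t)\,p_y,\qquad \sum_xW_{xy}=0.
\end{equation}
Each rate $W_{xy}$, $x\neq y$, is either identically zero or positive and twice
continuously differentiable. The network is strongly connected, so $p_x(t)>0$
for $t>0$. We write $\langle f\rangle=\sum_xp_xf_x$ for averages over states,
$\llangle A\rrangle=\sum_{x\neq y}W_{xy}p_yA_{xy}$ for sums over jumps, and
$(\nabla f)_{xy}=f_x-f_y$. With $s_x=\dot p_x/p_x$, the Fisher information and
the statistical speed are
\begin{equation}
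  I_F=\langle s^2\rangle=\llangle\nabla s\rrangle,\qquad v=\sqrt{I_F}.
\end{equation}
The second form of $I_F$ appears in Refs.~\cite{Nicholson18,Ito18}. Setting
$k_B=1$, the entropy is $S=-\langle\ln p\rangle$ and the entropy production
rate is $\dot S^i=\llangle\ln(W_{xy}p_y/W_{yx}p_x)\rrangle$.

Time integrals run over a window $[t_0,t_f]$ of length $\tau$ on which $p>0$.
They define $\cL=\int v\,dt$, $\cI=\tau^{-1}\int I_F\,dt$,
$\Sigma=\int\dot S^i\,dt$, $\cA=\int\llangle1\rrangle\,dt$, and
$\cC=-\int\sum_x\ddot p_x\ln p_x\,dt$. The definition of $\sigma^2$ and two
differentiations of $S$ give
\begin{equation}
  \cI=\sigma^2+\frac{\cL^2}{\tau^2},\qquad
  \Delta\dot S=\cC-\sigma^2\tau-\frac{\cL^2}{\tau}.
  \label{eq:ident}
\end{equation}
Dropping the statistical length $\cL$ yields Eq.~(\ref{eq:old}) with $1$ in
place of $1/2$. To go further, we must use the dynamics to control $v$ and
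$\cL$.

Driving enters through $\omega_{xy}=d\ln W_{xy}/dt$. We measure it by a number
$\Omega$ such that $|\omega_{xy}|\leq\Omega$ and
$|\dot\omega_{xy}|\leq\Omega^2$ at all times since preparation, or by
\begin{equation}
  G=\int\llangle\omega^2\rrangle\,dt .
\end{equation}
For constant rates, $\Omega=G=0$, whether or not detailed balance holds.

\textit{Fisher information and the number of states.--} For constant rates,
$\dot I_F=-\llangle(\nabla s)^2\rrangle$. Suppose we sort the states by $s_x$.
Probability must flow from the shrinking states to the growing ones, and there
are only $n$ gaps between consecutive values of $s$. The flow therefore cannot
proceed in arbitrarily small steps, and $I_F$ must decay. In quantitative form
(SI),
\begin{equation}
  \frac{d}{dt}\frac{1}{\sqrt{I_F}}\geq\frac{1}{N-1}
  \qquad\text{(constant rates)}
  \label{eq:aging}
\end{equation}
for every nonstationary process. The constant is optimal for each $N$. The
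intrinsic time scale $1/\sqrt{I_F}$, known to be
nondecreasing~\cite{ItoDechant20}, thus grows at a guaranteed rate.

Driving feeds Fisher information back into the system, through a term that
grows with the transition rates. Nevertheless, the rates drop out of the
resulting bound. Our first main result is that, for every protocol and initial
condition,
\begin{equation}
  \sqrt{I_F(t)}\leq\frac{N-1}{t}+8N^{5/2}\,\Omega .
  \label{eq:speed}
\end{equation}
The right-hand side is unchanged when each rate is multiplied by its own
positive constant. Lower barriers, deeper wells, and stronger constant forces
cannot lift this limit, although they can make $\cA$ and $\Sigma$ as large as
we like. Taking the root mean square over the window gives
\begin{equation}
  \sigma\leq\sqrt{\cI}\leq\frac{N-1}{\sqrt{t_0t_f}}+8N^{5/2}\,\Omega .
  \label{eq:ceiling}
\end{equation}
Unlike Eq.~(\ref{eq:old}), this bound can be evaluated without knowing the
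path.

Relaxation to equilibrium is more constrained. Take a trajectory on $[0,t]$,
erase its loops in the order they are formed~\cite{Lawler80}, and let $\ell$ be
the number of jumps that remain. Our second main result is that, for constant
rates with detailed balance,
\begin{equation}
  t^2I_F(t)\leq\langle\ell\rangle\leq\min\{\cA,N-1\},
  \label{eq:loop}
\end{equation}
where the average is over trajectories and $\cA$ refers to $[0,t]$. This
strengthens the kinetic bound in Eq.~(\ref{eq:NH}) for every such process, by a
factor that diverges at long times. On a tree, $\ell$ is the distance between
the initial and final states. For example, a hub connected to any number of
peripheral states has $t^2I_F\leq2$. The ceiling on the uncertainty becomes
$\sigma^2\leq(N-1)/(t_0t_f)$.

\textit{Uncertainty and the cost of constant speed.--} Paths with $\sigma=0$,
called certain in Ref.~\cite{Nicholson18}, are those traversed at constant
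speed. Our third main result gives the price of approaching them. For any
driving and finite $\Sigma$,
\begin{equation}
  \cL\leq\cL_*\equiv
  \Big(\frac{5\sqrt5}{3}\,\sigma\tau\,\Sigma\Big)^{1/3}
  +\big(2\tau^2\Sigma G\big)^{1/4}.
  \label{eq:UR}
\end{equation}
Neither constant can be lowered, however much the other is raised. The
inequality remains true with $2\cA$ or $n\cL$ in place of $\Sigma$. The
instantaneous estimates behind the version with $\Sigma$ are jump-process forms
of those in Ref.~\cite{ItoDechant20}. What we add is their optimal finite-time
consequence, which involves only the mean and variance of the speed and allows
the speed to rise and fall.

Without driving, Eq.~(\ref{eq:UR}) is a product bounded from below,
\begin{equation}
  \sigma\tau\,\Sigma\geq\frac{3}{5\sqrt5}\,\cL^3 .
  \label{eq:product}
\end{equation}
At fixed length and duration, halving the geometric uncertainty doubles this
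lower bound on the dissipation. A path that is exactly certain must be driven,
with $\Sigma G\geq\cL^4/2\tau^2$.

Through Eq.~(\ref{eq:ident}), both relations in Eq.~(\ref{eq:old}) become
two-sided:
\begin{equation}
  0\leq\tau(\cI-\sigma^2)=\cC-\sigma^2\tau-\Delta\dot S\leq\cL_*^2/\tau .
\end{equation}
For constant rates, the uncertainty alone suffices. Equation~(\ref{eq:aging})
implies (SI)
\begin{equation}
  \sigma^2\tau^2\geq4n^2\sinh^2\frac{\cL}{2n}-\cL^2\geq\frac{\cL^4}{12n^2},
  \label{eq:floor}
\end{equation}
with an optimal coefficient for each $N$. For any nonstationary process it
follows that
\begin{gather}
  1\leq\frac{\cI}{\sigma^2}\leq1+\frac{\sqrt{12}\,n}{\sigma\tau},\\
  \cC-\sigma^2\tau-\sqrt{12}\,n\sigma\leq\Delta\dot S\leq\cC-\sigma^2\tau .
\end{gather}

We can also eliminate $\cC$, which requires second derivatives of the
populations. The Cram\'er--Rao inequality states that
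$|\sum_x\dot p_xf_x|\leq v\sqrt{\Var f}$~\cite{ItoDechant20,Nicholson20}. For
constant rates $v$ decreases, so $v(t_f)\leq\cL/\tau$, and at the end of the
window
\begin{equation}
  \frac{\dot S^2}{\Var(\ln p)}\leq\frac{\sqrt{12}\,n\,\sigma}{\tau}.
\end{equation}
If detailed balance holds with $\pi_x\propto e^{-\beta\epsilon_x}$, the same
bound applies to $(\dot S^i)^2/\Var[\ln(p/\pi)]$ and to
$\dot Q^2/\Var\epsilon$, where $\dot Q=\sum_x\dot p_x\epsilon_x$ is the heat
flow. In units of the corresponding fluctuations, the entropy production and
flow rates are therefore bounded by $\sigma$, $\tau$, and $N$ alone.

\textit{Linear and single-cycle reaction networks.--} Two elementary schemes
show that the powers of $N$ in the undriven bounds are correct (SI). In a
strongly biased linear chain, detailed balance holds and the distribution is
nearly Poissonian until it reaches the last state. Together with
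Eq.~(\ref{eq:loop}), this gives
\begin{equation}
  n-5n^{2/3}\leq\sup_{\text{detailed balance}}t^2I_F\leq n ,
  \label{eq:supDB}
\end{equation}
where the supremum is over constant rates, initial conditions, and times.
Closing the chain into a one-way cycle lets the distribution circulate of order
$N$ times before it spreads out, as in models of biochemical
oscillators~\cite{Barato17}. Then
\begin{equation}
  \Big(\frac{N}{\pi e}\Big)^2\leq\sup_{\text{constant rates}}t^2I_F\leq n^2 .
  \label{eq:supAll}
\end{equation}
The quantity $t^2I_F$ limits the squared signal-to-noise ratio with which
elapsed time can be read locally from one observation of the state. Breaking
detailed balance changes its optimal scaling from $N$ to $N^2$. Conversely, in
an undriven $N$-state network, a single observable with
$t^2(d\langle f\rangle/dt)^2>(N-1)\Var f$ proves that detailed balance is
broken.

\textit{Erasure and relaxation of one bit.--} Consider a two-state memory that
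is erased at constant speed $v$, with $p_1=(1+\sin vt)/2$ and
$\cL=v\tau<\pi/2$. The rates $W_{10}=k(1+\xi)\sqrt{p_1/p_0}$ and
$W_{01}=k(1-\xi)\sqrt{p_0/p_1}$, with $\xi=v/2k<1$, generate this path. Here
$\sigma=0$ and (SI)
\begin{equation}
  \Big(\frac{\cL_*}{\cL}\Big)^4
  =\frac{\artanh\xi}{\xi}\;\frac{\sin\cL\,\artanh(\sin\cL)}{\cL^2}.
  \label{eq:bit}
\end{equation}
The ratio tends to one as $\xi,\cL\to0$, so the second constant in
Eq.~(\ref{eq:UR}) is optimal. Even for slow erasure down to an error
probability of $1\%$, $\cL_*$ exceeds $\cL$ by less than $5\%$.

Now let a weakly perturbed bit relax freely over a window much shorter than its
relaxation time. Equation~(\ref{eq:product}) then recovers a fraction
$3\sqrt{12}/(5\sqrt5)\approx0.93$ of the entropy production. The fraction
recovered by Eq.~(\ref{eq:NH}) tends to zero, and the ratio $\cI/\sigma^2$ in
Eq.~(\ref{eq:old}) diverges.

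\textit{Conclusions.--} The number of states and the pace of the protocol limit
the statistical speed of a Markov process, and with it the geometric
uncertainty, however fast or dissipative the underlying transitions are. In the
other direction, a small uncertainty has a cost in dissipation or driving,
which we have determined with optimal constants. Two points remain open. We do
not claim that the coefficient $8N^{5/2}$ in Eq.~(\ref{eq:speed}) is optimal,
and Eq.~(\ref{eq:supAll}) fixes the largest speed without detailed balance only
to within a factor of $\pi e$.

\begin{thebibliography}{99}
\bibitem{Barato15} A.~C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114},
158101 (2015).
\bibitem{Gingrich16} T.~R. Gingrich, J.~M. Horowitz, N. Perunov, and J.~L.
England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{Nicholson18} S.~B. Nicholson, A. del Campo, and J.~R. Green, Phys.
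Rev. E \textbf{98}, 032106 (2018); arXiv:1801.02242.
\bibitem{Bettmann24} L.~P. Bettmann and J. Goold, arXiv:2409.06083.
\bibitem{ItoDechant20} S. Ito and A. Dechant, Phys. Rev. X \textbf{10}, 021056
(2020).
\bibitem{Nicholson20} S.~B. Nicholson, L.~P. Garc\'ia-Pintos, A. del Campo, and
J.~R. Green, Nat. Phys. \textbf{16}, 1211 (2020).
\bibitem{Amaro26} G. Amaro \textit{et al.}, arXiv:2612.49077.
\bibitem{Hasegawa23} Y. Hasegawa, Nat. Commun. \textbf{14}, 2828 (2023).
\bibitem{Nishiyama26} T. Nishiyama and Y. Hasegawa, Phys. Rev. E \textbf{114},
014120 (2026); arXiv:2504.04790.
\bibitem{Prech25} K. Prech \textit{et al.}, Phys. Rev. X \textbf{15}, 031068
(2025).
\bibitem{Macieszczak24} K. Macieszczak, arXiv:2407.09839.
\bibitem{Zheng26} J. Zheng and Z. Lu, arXiv:2611.41900.
\bibitem{Aldous87} D. Aldous and L. Shepp, Stoch. Models \textbf{3}, 467
(1987).
\bibitem{Woods22} M.~P. Woods, R. Silva, G. P\"utz, S. Stupar, and R. Renner,
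PRX Quantum \textbf{3}, 010319 (2022).
\bibitem{Yao02} R. Yao, Stoch. Models \textbf{18}, 1 (2002).
\bibitem{Owen20} J.~A. Owen, T.~R. Gingrich, and J.~M. Horowitz, Phys. Rev. X
\textbf{10}, 011066 (2020).
\bibitem{Ito18} S. Ito, Phys. Rev. Lett. \textbf{121}, 030605 (2018).
\bibitem{Lawler80} G.~F. Lawler, Duke Math. J. \textbf{47}, 655 (1980).
\bibitem{Barato17} A.~C. Barato and U. Seifert, Phys. Rev. E \textbf{95},
062409 (2017).
\bibitem{Shiraishi18} N. Shiraishi, K. Funo, and K. Saito, Phys. Rev. Lett.
\textbf{121}, 070601 (2018).
\bibitem{Schnakenberg76} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571
(1976).
\bibitem{Hendrickx13} J.~M. Hendrickx and J.~N. Tsitsiklis, IEEE Trans. Autom.
Control \textbf{58}, 214 (2013).
\bibitem{Hodges56} J.~L. Hodges and E.~L. Lehmann, Ann. Math. Stat.
\textbf{27}, 324 (1956).
\bibitem{Miclo10} L. Miclo, ESAIM Probab. Stat. \textbf{14}, 117 (2010).
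\end{thebibliography}

\clearpage
\onecolumngrid

\section*{Supplemental Information}

\section{Properties of the Fisher information}

This section proves Eqs.~(\ref{eq:speed}) and (\ref{eq:UR}). We write
$\phi_{xy}=W_{xy}p_y$ for the flux from $y$ to $x\neq y$. Since
$\dot\phi_{xy}=(\omega_{xy}+s_y)\phi_{xy}$, the master equation gives, for any
vector $f$,
\begin{equation}
  \sum_xf_x\dot p_x=\llangle\nabla f\rrangle,\qquad
  \sum_xf_x\ddot p_x=\llangle(\omega_{xy}+s_y)\nabla f\rrangle .
  \label{eq:parts}
\end{equation}

\noindent\textbf{I\@. Balance equation.} Let $\chi_x(t)$ be differentiable, and
set $w_x=s_x+\chi_x$ and $b_{xy}=\omega_{xy}-\chi_y$. Then
$p_xw_x=\dot p_x+p_x\chi_x$. Differentiating
$\langle w^2\rangle=\sum_x(p_xw_x)^2/p_x$ gives
\begin{equation*}
  \frac{d}{dt}\langle w^2\rangle
  =\sum_x\big(2w_x\ddot p_x-w_x^2\dot p_x\big)
  +2\langle w(s\chi+\dot\chi)\rangle .
\end{equation*}
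We apply Eq.~(\ref{eq:parts}), using $\omega_{xy}+s_y=b_{xy}+w_y$ and
$2w_y(w_x-w_y)-(w_x^2-w_y^2)=-(w_x-w_y)^2$. The result is
\begin{equation}
  \frac{d}{dt}\langle w^2\rangle
  =-\llangle(\nabla w)^2\rrangle+2\llangle b\,\nabla w\rrangle
  +2\langle w(s\chi+\dot\chi)\rangle .
  \label{eq:balw}
\end{equation}
The case $\chi=0$ is the split into relaxation and driving of
Ref.~\cite{ItoDechant20},
\begin{equation}
  \dot I_F=-\cE+2\llangle\omega\,\nabla s\rrangle,\qquad
  \cE\equiv\llangle(\nabla s)^2\rrangle .
  \label{eq:bal}
\end{equation}

\noindent\textbf{II\@. Cut inequality.} For every vector $f$,
\begin{equation}
  \llangle\nabla f\rrangle^2\leq\frac{nv}{2}\,\llangle(\nabla f)^2\rrangle .
  \label{eq:cut}
\end{equation}
To prove this at a given instant, label the states so that
$f_1\leq\dots\leq f_N$. For $j=1,\dots,n$, let $\delta_j=f_{j+1}-f_j$ and let
\begin{equation*}
  J_j=\sum_{x>j}\dot p_x=\sum_{y\leq j<x}(\phi_{xy}-\phi_{yx})
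\end{equation*}
be the net current across the $j$th cut. Because $\sum_x\dot p_x=0$, for any
labeling
\begin{equation}
  |J_j|\leq\tfrac12\sum_x|\dot p_x|=\tfrac12\langle|s|\rangle\leq v/2 .
  \label{eq:J}
\end{equation}
Summation by parts gives $\llangle\nabla f\rrangle=\sum_jJ_j\delta_j$. For
$y<x$ we have $(f_x-f_y)^2\geq\sum_{y\leq j<x}\delta_j^2$, so
\begin{equation*}
  \llangle(\nabla f)^2\rrangle
  \geq\sum_j\delta_j^2\sum_{y\leq j<x}(\phi_{xy}+\phi_{yx})
  \geq\sum_j|J_j|\,\delta_j^2 .
\end{equation*}
The Cauchy--Schwarz inequality,
$(\sum_jJ_j\delta_j)^2\leq\sum_j|J_j|\sum_j|J_j|\delta_j^2$, and
Eq.~(\ref{eq:J}) complete the proof.

The usual estimate, made edge by edge~\cite{Shiraishi18}, is instead
$I_F^2\leq\cE\sum_{x<y}(\phi_{xy}-\phi_{yx})^2/(\phi_{xy}+\phi_{yx})$. This sum
is at most $\llangle1\rrangle$. It is also at most $\dot S^i/2$, because
$2(a-a')^2/(a+a')\leq(a-a')\ln(a/a')$. Together with Eq.~(\ref{eq:cut}) for
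$f=s$, we obtain
\begin{equation}
  2I_F^2\leq\cE\,\min\big\{\dot S^i,\;2\llangle1\rrangle,\;nv\big\}.
  \label{eq:three}
\end{equation}
The first entry is the jump-process form of the inequality of Ito and
Dechant~\cite{ItoDechant20}.\\

\noindent\textbf{III\@. Instantaneous stationary state.} Let $\pi(t)$ be the
normalized solution of $W(t)\pi(t)=0$, and define $\Phi_{xy}=W_{xy}\pi_y$ and
$h_x=p_x/\pi_x$, so that $\phi_{xy}=\Phi_{xy}h_y$. In Property~I we now choose
$\chi_x=-d\ln\pi_x/dt$, which makes $b_{xy}=d\ln\Phi_{xy}/dt$.

As in static response theory~\cite{Owen20}, we bound these quantities with the
matrix-tree theorem~\cite{Schnakenberg76}. It states that $\pi_x=Z_x/Z$, where
$Z=\sum_xZ_x$ and $Z_x$ is the sum, over spanning trees directed toward $x$, of
the product of the $n$ rates in the tree. Let $F$ be $Z_x$ or $Z$. Then
$d\ln F/dt$ is a weighted mean of numbers in $[-n\Omega,n\Omega]$. The second
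derivative $d^2\ln F/dt^2$ is their weighted variance, which lies in
$[0,n^2\Omega^2]$, plus a weighted mean of numbers in
$[-n\Omega^2,n\Omega^2]$. Hence $|\chi_x|\leq2n\Omega$,
$|\dot\chi_x|\leq(n^2+2n)\Omega^2$, and $|b_{xy}|\leq(2n+1)\Omega$. With
$\Lambda=2N\Omega$,
\begin{equation}
  |\chi_x|\leq\Lambda,\qquad|b_{xy}|\leq\Lambda,\qquad
  |\dot\chi_x|\leq\Lambda^2 .
  \label{eq:Lambda}
\end{equation}

\noindent\textbf{IV\@. Circulating fluxes.} The driving term in
Eq.~(\ref{eq:balw}) contains fluxes of unbounded size. We show that most of the
flux runs around cycles and cancels:
\begin{equation}
  \llangle(\Lambda+b)\nabla w\rrangle^2
  \leq2\Lambda^2n^2v\,\llangle(\nabla w)^2\rrangle .
  \label{eq:cycle}
\end{equation}

The flux $\Phi$ has equal inflow and outflow at every state and time, and
therefore so does $\dot\Phi$. The same is true of
$\Psi_{xy}=(\Lambda+b_{xy})\Phi_{xy}=\Lambda\Phi_{xy}+\dot\Phi_{xy}$, and
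$0\leq\Psi\leq2\Lambda\Phi$. A nonnegative flux with this property is a sum of
simple directed cycles $c$, including cycles of length two, with weights
$\Psi_c\geq0$. Let $h_c^-$ and $h_c^+$ be the smallest and largest values of
$h$ on $c$. Since $\nabla w$ sums to zero around a cycle,
\begin{equation*}
  \llangle(\Lambda+b)\nabla w\rrangle=\sum_{x\neq y}R_{xy}(w_x-w_y),\qquad
  R_{xy}=\sum_{c\,\ni\,(y\to x)}\Psi_c\,(h_y-h_c^-).
\end{equation*}
By construction, $0\leq R_{xy}\leq\Psi_{xy}h_y\leq2\Lambda\phi_{xy}$.

To bound the total of $R$, we sort the states and use the balance of $\Phi$
across cuts, a device familiar from consensus dynamics~\cite{Hendrickx13}.
Label the states so that $h_1\leq\dots\leq h_N$, and let
$T_j=\sum_{y\leq j<x}\Phi_{xy}=\sum_{y\leq j<x}\Phi_{yx}$. By
Eq.~(\ref{eq:J}),
\begin{equation*}
  \frac v2\geq\sum_{y\leq j<x}(\Phi_{yx}h_x-\Phi_{xy}h_y)
  \geq T_j\,(h_{j+1}-h_j).
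\end{equation*}
A cycle has at most $n$ states with $h_y>h_c^-$. It also crosses upward every
cut between its lowest and highest states. Therefore
\begin{equation*}
  \sum_{x\neq y}R_{xy}\leq n\sum_c\Psi_c\,(h_c^+-h_c^-)
  \leq n\sum_j2\Lambda T_j\,(h_{j+1}-h_j)\leq\Lambda n^2v .
\end{equation*}
Equation~(\ref{eq:cycle}) now follows from
$(\sum R\,\nabla w)^2\leq\sum R\,\sum R\,(\nabla w)^2$.\\

\noindent\textbf{V\@. Speed limit.} The case $\Omega=0$ is treated under
``Constant rates'' below. For $\Omega>0$, choose the unit of time so that
$\Lambda=1$, and set
\begin{equation*}
  u=\langle w^2\rangle^{1/2},\qquad\mu=2n^{3/2},\qquad Y=u-(\mu+2n+4).
\end{equation*}
By Eq.~(\ref{eq:Lambda}), $|u-v|\leq1$. Consider a time at which $Y>0$, so that
$v>1$, and define $m\geq0$ by $\llangle(\nabla w)^2\rrangle=2vm^2/n$.
Property~II gives
\begin{equation*}
  vm\geq\llangle\nabla w\rrangle=\langle s(s+\chi)\rangle\geq v(v-1)>0 .
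\end{equation*}
In particular, $m\geq u-2>\mu$. Because $\llangle\nabla w\rrangle>0$,
Property~IV gives $\llangle b\,\nabla w\rrangle\leq2\sqrt n\,vm=\mu vm/n$.
Also, $\langle w(s\chi+\dot\chi)\rangle\leq u(v+1)$. Inserting these estimates
in Eq.~(\ref{eq:balw}),
\begin{equation*}
  u\dot u\leq-\frac{vm(m-\mu)}{n}+u(v+1).
\end{equation*}
Now $vm\geq(u-1)(u-2)\geq u(u-3)$, so
\begin{align*}
  \dot Y&\leq-\frac{(u-3)(u-2-\mu)}{n}+u+2\\
  &=-\frac{(Y+\mu+2n+1)(Y+2n+2)}{n}+Y+\mu+2n+6\;\leq\;-\frac{Y^2}{n}.
\end{align*}
The last step uses $\mu+4n+3\geq n$ and $(\mu+2n+1)(2n+2)\geq n(\mu+2n+6)$.

Thus $Y$ decreases whenever it is positive. If $Y(t)>0$, then $Y>0$ on all of
$(0,t]$, where $d(1/Y)/dt\geq1/n$. In every case $Y(t)\leq n/t$. Restoring
units,
\begin{equation*}
  v\leq u+\Lambda\leq\frac nt+(2n^{3/2}+2n+5)\,\Lambda .
\end{equation*}
Since $2n^{3/2}+3\leq2N^{3/2}$ and $2n+2\leq2N^{3/2}$, the last term is at most
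$8N^{5/2}\Omega$. This proves Eq.~(\ref{eq:speed}). Equation~(\ref{eq:ceiling})
follows from Minkowski's inequality and
$\tau^{-1}\int t^{-2}dt=1/(t_0t_f)$.\\

\noindent\textbf{VI\@. Uncertainty relation.} Assume $\cL>0$, since otherwise
there is nothing to prove. For constants $g,z>0$, introduce a weight that
depends on the speed,
\begin{equation*}
  q(v)=\max\big\{0,\;2(1+z)\,g/v-1-g^2/v^2\big\}.
\end{equation*}
It vanishes near $v=0$, and $0\leq q\leq z(2+z)$. With $v=ge^\zeta$ and
$\cosh\zeta\geq1+\zeta^2/2$,
\begin{equation*}
  B\equiv\int_0^\infty q^2v\,dv
  =4g^2\int\max\{0,1+z-\cosh\zeta\}^2\,d\zeta
  \leq4g^2\kappa z^{5/2},\qquad\kappa=\frac{16\sqrt2}{15}.
\end{equation*}

Let $M=\int q^2\cE\,dt$. Whether or not the speed is monotonic,
$-\int q^2\dot I_F\,dt=2\int_{v(t_f)}^{v(t_0)}q^2v\,dv\leq2B$. Multiplying
Eq.~(\ref{eq:bal}) by $q^2$, integrating, and applying the Cauchy--Schwarz
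inequality to the driving term gives $M\leq2B+2z(2+z)\sqrt{MG}$. It follows
that $\sqrt M\leq\sqrt{2B}+2z(2+z)\sqrt G$. By Eq.~(\ref{eq:three}),
\begin{equation}
  \int qI_F\,dt\leq\int q\sqrt{\dot S^i\cE/2}\;dt\leq\sqrt{\Sigma M/2}
  \leq2g\sqrt{\kappa\Sigma}\,z^{5/4}+z(2+z)\sqrt{2\Sigma G}.
  \label{eq:up}
\end{equation}
On the other hand, the definition of $q$ gives
\begin{equation}
  \int qI_F\,dt\geq2(1+z)g\cL-\tau\cI-\tau g^2 .
  \label{eq:down}
\end{equation}

Put $\bar v=\cL/\tau$, $r=\sigma/\bar v$, and
$\theta=(2\tau^2\Sigma G)^{1/4}/\cL$. If $\theta\geq1$, Eq.~(\ref{eq:UR})
holds, so suppose $\theta<1$. We have $\cI=\bar v^2(1+r^2)$,
$\sqrt{2\Sigma G}=\theta^2\tau\bar v^2$, and
$1+\theta^2z(2+z)\leq(1+\theta z)^2$. Equations~(\ref{eq:up}) and
(\ref{eq:down}) then combine to
\begin{equation*}
  \sqrt{\kappa\Sigma}\,z^{5/4}
  \geq(1+z)\cL-\frac{\tau}{2g}
  \big[g^2+\bar v^2(1+\theta z)^2+\bar v^2r^2\big].
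\end{equation*}
With $g=\bar v(1+\theta z)$, this implies
\begin{equation*}
  \sqrt{\kappa\Sigma}\,z^{5/4}\geq\cL\big[(1-\theta)z-r^2/2\big]
  \qquad\text{for all }z>0 .
\end{equation*}
Letting $z\to0$ shows that $r>0$. We take $z=5r^2/[2(1-\theta)]$ and square, to
find
\begin{equation*}
  r\Sigma\geq\frac{3}{5\sqrt5}\,\cL^2(1-\theta)^{5/2}
  \geq\frac{3}{5\sqrt5}\,\cL^2(1-\theta)^{3}.
\end{equation*}
Multiplying by $\cL$ and taking the cube root gives Eq.~(\ref{eq:UR}). The
other two entries of Eq.~(\ref{eq:three}) give the versions with $2\cA$ and
$n\cL$ in the same way.

\section{Special cases}

\noindent\textbf{Constant rates.} Here $\dot p(t)=e^{tW}\dot p(0)$, so $v>0$ at
all times unless the system is stationary. Equations~(\ref{eq:bal}) and
(\ref{eq:three}) give $2v\dot v=-\cE\leq-2v^3/n$, which is
Eq.~(\ref{eq:aging}). Integration gives $v\leq n/t$.

Next, parametrize the path by its arc length $a\in[0,\cL]$. Then
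$d\ln v/da=\dot v/v^2\leq-1/n$, while $\tau=\int da/v$ and
$\tau\cI=\int v\,da$. Symmetrizing the product of these two integrals,
\begin{equation*}
  \tau^2\cI=\iint\cosh\big[\ln v(a)-\ln v(a')\big]\,da\,da'
  \geq\iint\cosh\frac{a-a'}{n}\,da\,da'=4n^2\sinh^2\frac{\cL}{2n}.
\end{equation*}
Equation~(\ref{eq:floor}) follows from $\sigma^2\tau^2=\tau^2\cI-\cL^2$ and
$4\sinh^2(x/2)\geq x^2+x^4/12$.\\

\noindent\textbf{Detailed balance.} Suppose the rates are constant and
$W_{xy}\pi_y=W_{yx}\pi_x$. We prove Eq.~(\ref{eq:loop}) by computing the Fisher
information of a record that lies between the final state and the full
trajectory. The decomposition along the loop-erased path is standard. A related
use of reversibility is the representation of absorption times as mixtures of
sums of exponential variables~\cite{Miclo10}.

Let $\gamma_0$ be the initial state of a trajectory on $[0,t]$. If $\gamma_i$
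is not its final state, let $\gamma_{i+1}$ be the state entered on the last
exit from $\gamma_i$. This yields the loop-erased path
$\gamma=(\gamma_0,\dots,\gamma_\ell)$, which ends at the final state. Its
states are distinct, so $\ell\leq N-1$, and $\ell$ is at most the number of
jumps.

The last exits cut the trajectory into $\ell+1$ pieces. Piece $i$ begins and
ends at $\gamma_i$, avoids $\gamma_0,\dots,\gamma_{i-1}$, and is otherwise
unrestricted. The total weight of such pieces of duration $t'$ is
\begin{equation*}
  P_i(t')=\big[e^{t'W^{(i)}}\big]_{\gamma_i\gamma_i},
\end{equation*}
where $W^{(i)}$ is $W$ with the rows and columns of
$\gamma_0,\dots,\gamma_{i-1}$ deleted. Write the durations as $t\alpha_i$, with
$\alpha_i\geq0$ and $\sum_i\alpha_i=1$. Trajectory weights factor over pieces
and connecting jumps. The joint density of $\gamma$ and
$(\alpha_0,\dots,\alpha_{\ell-1})$ is therefore
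\begin{equation*}
  \varrho_t(\gamma,\alpha)=p_{\gamma_0}(0)\;t^{\ell}
  \prod_{i=1}^{\ell}W_{\gamma_i\gamma_{i-1}}\prod_{i=0}^{\ell}P_i(t\alpha_i).
\end{equation*}
Its support is a finite union of compact simplices that do not depend on $t$,
and there it is positive and smooth for $t>0$. We may thus differentiate its
normalization twice:
\begin{equation}
  \big\langle(\partial_t\ln\varrho_t)^2\big\rangle
  =-\big\langle\partial_t^2\ln\varrho_t\big\rangle
  =\frac{\langle\ell\rangle}{t^2}
  -\Big\langle\sum_{i=0}^\ell\alpha_i^2\,(\ln P_i)''(t\alpha_i)\Big\rangle .
  \label{eq:record}
\end{equation}

By detailed balance, $\pi_x^{-1/2}W^{(i)}_{xy}\pi_y^{1/2}$ is a symmetric
matrix. This similarity transformation leaves the diagonal of the exponential
unchanged. The spectral theorem then shows that $P_i$ is a sum of real
exponentials with nonnegative coefficients, so $(\ln P_i)''\geq0$. The
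right-hand side of Eq.~(\ref{eq:record}) is thus at most
$\langle\ell\rangle/t^2$.

Finally, $p_x(t)$ is the marginal of $\varrho_t$ on $\gamma_\ell=x$, so $s_x$
is the conditional mean of $\partial_t\ln\varrho_t$ given $\gamma_\ell=x$.
Jensen's inequality gives
$I_F\leq\langle(\partial_t\ln\varrho_t)^2\rangle$, which proves
Eq.~(\ref{eq:loop}).

\section{Models}

\noindent\textbf{Linear chains.} We use chains with forward rates only. Adding
small backward rates makes them strongly connected and detailed balanced. All
populations below are positive, so the quantities we compute are continuous in
these added rates.

For the optimality of Eq.~(\ref{eq:aging}), prescribe at one instant
$s_x=-1+2(x-1)/n$ for $x=1,\dots,N$. Give each interior state probability
$\varepsilon$, and split the rest equally between the two ends. Then
$\langle s\rangle=0$, and the rates $W_{j+1,j}=J_j/p_j$, with
$J_j=\sum_{x>j}p_xs_x>0$, produce $\dot p_x=p_xs_x$. As $\varepsilon\to0$, we
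have $v\to1$, $J_j\to1/2$, and $\cE=\sum_jJ_j(2/n)^2\to2/n$. Hence
$d(1/v)/dt=\cE/2v^3\to1/n$. For a window that starts at this instant,
$\sigma\tau/\cL^2\to|\dot v|/(\sqrt{12}\,v^2)$ as $\tau\to0$. The coefficient
in Eq.~(\ref{eq:floor}) is therefore optimal too.

For Eq.~(\ref{eq:supDB}), whose lower bound is trivial at $n=1$, take states
$0,\dots,n$ with a common forward rate $k$ and start at $0$. The state at time
$t$ is $\min\{K,n\}$, where $K$ is Poisson with mean $kt$, and $ts_x=x-kt$ for
$x<n$. At $kt=n-n^{2/3}$,
\begin{equation*}
  t^2I_F\geq kt-\big\langle(K-kt)^2\,1_{K\geq n}\big\rangle
  \geq kt-\frac{\langle(K-kt)^4\rangle}{n^{4/3}}\geq n-5n^{2/3},
\end{equation*}
because the fourth central moment is $3(kt)^2+kt\leq4n^2$.\\

\noindent\textbf{Single cycle.} Let $x\to x+1$ (mod $N$) at rate $k$, starting
from $0$. For $f_x=e^{2\pi ix/N}$ we have $\langle f\rangle=e^{\lambda t}$,
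where $\lambda=k(e^{2\pi i/N}-1)$. Thus
$v\geq|\langle sf\rangle|=|\lambda|e^{t\,\mathrm{Re}\lambda}$, with
$|\lambda|=2k\sin(\pi/N)$ and $\mathrm{Re}\lambda=-2k\sin^2(\pi/N)$. At
$t=1/|\mathrm{Re}\lambda|$ this gives $tv\geq1/[e\sin(\pi/N)]\geq N/(\pi e)$,
which is the lower bound in Eq.~(\ref{eq:supAll}).\\

\noindent\textbf{One-bit memory.} For the erasure protocol,
$\sqrt{p_0p_1}=\frac12\cos vt$ and the two fluxes are
$\frac k2(1\pm\xi)\cos vt$. Their difference is $\dot p_1$, as required, and
$I_F=\dot p_1^2/(p_0p_1)=v^2$. Also, $\omega_{10}=-\omega_{01}=v/\cos vt$.
Hence $\dot S^i=v\cos vt\,\artanh\xi$ and
$\llangle\omega^2\rrangle=kv^2/\cos vt$. Integration over $[0,\tau]$ gives
$\Sigma=\sin\cL\,\artanh\xi$ and $G=kv\artanh(\sin\cL)$, from which
Eq.~(\ref{eq:bit}) follows.

For free relaxation at rate $\lambda$, let
$\eta^2=\sum_x[p_x(0)-\pi_x]^2/\pi_x$ and $\vartheta=\lambda\tau$. To leading
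order in $\eta$, $v=\eta\lambda e^{-\lambda t}$ and
$\Sigma=\eta^2(1-e^{-2\vartheta})/2$. In the limit $\eta\to0$,
\begin{equation*}
  \frac{\sigma\tau\Sigma}{\cL^3}
  =\frac12\coth\frac\vartheta2\,
  \sqrt{\frac\vartheta2\coth\frac\vartheta2-1},\qquad
  \frac{2\tau^2I_F(\tau)}{\Sigma}=\frac{4\vartheta^2}{e^{2\vartheta}-1}.
\end{equation*}
As $\vartheta\to0$ these tend to $1/\sqrt{12}$ and $0$, which gives the
fractions quoted in the main text.\\

\noindent\textbf{Weak-noise chain.} It remains to show that the constant in
Eq.~(\ref{eq:product}) is optimal. We construct detailed-balanced chains that
realize a prescribed decreasing speed with asymptotically minimal dissipation.

Let $\nu(t)>0$ be continuously differentiable on the window $[1,2]$, with
$\dot\nu<0$. Choose a continuous $D>0$ on $[-1,3]$ such that
$2\int_0^tD=\nu(t)^{-2}$ on the window. There, $D=|\dot\nu|/\nu^3$. Let
$1/\varepsilon$ be a large integer. The states are the multiples of
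$\varepsilon^2$ in $[-1,3]$, the rates for $x\to x\pm\varepsilon^2$ within this
interval are $\varepsilon^{-3}[D(x)\pm\varepsilon/2]$, and the process $X_t$
starts at $0$. Away from the ends it has drift $1$ and variance rate
$2\varepsilon D(x)$.

Until an end is reached, $X_t-t$ is a martingale. Since $e^a-1-a\leq a^2$ for
$|a|\leq1$, the processes $\exp[\pm(X_t-t)/\sqrt\varepsilon-2t\max D]$ are
supermartingales up to that time. Reaching an end by $t=2$ requires
$|X_t-t|\geq1$, so it has probability $O(e^{-1/\sqrt\varepsilon})$. This is
smaller than any power of $\varepsilon$. For $t\leq2$ it follows that
$X_t\to t$ in probability, $d\langle X_t\rangle/dt\to1$, and
$\langle(X_t-t)^2\rangle/\varepsilon\to2\int_0^tD$. On the window, the
Cram\'er--Rao inequality then gives
\begin{equation}
  \liminf_{\varepsilon\to0}\varepsilon I_F(t)\geq\nu(t)^2 .
  \label{eq:liminf}
\end{equation}

The equilibrium distribution satisfies
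$\pi_{x+\varepsilon^2}/\pi_x
=[D(x)+\varepsilon/2]/[D(x+\varepsilon^2)-\varepsilon/2]$. When we sum the
logarithms, the terms $\ln D$ telescope, and
$\varepsilon\ln(\pi_x/\pi_0)\to\int_0^xD^{-1}$ uniformly in $x$. The entropy
produced on an interval $[t',t'']\subset[0,2]$ is
$\Delta S+\Delta\langle\ln\pi\rangle$, and
$|\Delta S|\leq\ln N=O(\ln\varepsilon^{-1})$. Hence
\begin{equation}
  \varepsilon\,\Sigma_{[t',t'']}\to\int_{t'}^{t''}\frac{dt}{D(t)}.
  \label{eq:EPlim}
\end{equation}
By Eqs.~(\ref{eq:bal}) and (\ref{eq:three}), $d(1/I_F)/dt\geq2/\dot S^i$.
Partition $[0,t]$ into intervals with lengths $\Delta_j$ and entropy
productions $\Sigma_j$. The Cauchy--Schwarz inequality gives
$1/I_F(t)\geq\sum_j2\Delta_j^2/\Sigma_j$. We let $\varepsilon\to0$, use
Eq.~(\ref{eq:EPlim}), and then refine the partition, to find
$\liminf1/(\varepsilon I_F)\geq2\int_0^tD=\nu^{-2}$. With
Eq.~(\ref{eq:liminf}), this shows that $\sqrt\varepsilon\,v\to\nu$ on the
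window. The convergence is dominated because $v$ decreases.

Let $\rho=1/|\dot\nu|$ be the probability density of $\nu(t)$ when $t$ is
uniform on the window. We have shown that
\begin{equation*}
  \frac{\sigma\tau\Sigma}{\cL^3}\to
  \frac{\mathrm{sd}(\rho)}{\mathrm{mean}(\rho)^3}
  \int\nu^3\rho(\nu)^2\,d\nu ,
\end{equation*}
where sd is the standard deviation. Every continuous positive density on a
compact interval in $(0,\infty)$ arises in this way. Take
$\rho(\nu)=\delta^{-1}\rho_0((\nu-1)/\delta)$ with $\rho_0$ supported on
$[-1,1]$. As $\delta\to0$, the limit above tends to
$\mathrm{sd}(\rho_0)\int\rho_0^2$. Finally, let $\rho_0(a)$ tend uniformly to
$\frac34(1-a^2)$, the extremal density of Hodges and Lehmann~\cite{Hodges56}.
Its standard deviation is $1/\sqrt5$ and $\int\rho_0^2=3/5$, so the ratio tends
to $3/(5\sqrt5)$.

\end{document}
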